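\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Learning Fourier-Sparse Signals via Notch Filters\\ and Local Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to learn a signal $x(t)=\sum_{j=1}^k\alpha_je^{2\pi\bi f_jt}$ with arbitrary real frequencies from samples in $[-1,1]$ that are corrupted by adversarial $L_2$ noise. Cai, Chen, Shao, and Wang (2026) showed that $\tilde O(k)$ samples and time suffice to reconstruct $x$ in this window and to list $\tilde O(k)$ frequencies that cover most of $f_1,\ldots,f_k$ within error $O(k)$. We give a short proof of their theorem, with a better dependence on the accuracy. Apart from textbook analysis, it uses only the discrete sparse Fourier transform.

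The proof has two ingredients. (1) On an interval whose triple lies in the window, the ordinary Fourier series of $x$ is approximately $\tilde O(k)$-sparse, by a dimension count. So it suffices to run a sparse FFT on $O(\log k)$ intervals. (2) A product of explicit notch filters removes any chosen frequencies of $x$ and has gain at most one. A single identity between such products shows that the frequencies missed by the algorithm are negligible.
\end{abstract}

\section{Introduction}
Let $x(t):=\sum_{j=1}^k\alpha_je^{2\pi\bi f_jt}$ be a $k$-Fourier-sparse signal whose frequencies are arbitrary points of $[-F,F]$. We are given $k$, $F$, and sample access to $y=x+\eta$ in the time window $[-1,1]$, where the noise $\eta$ is adversarial. The task is to learn $x$ in the window and to locate its frequencies.

When the frequencies lie on a grid, sparse Fourier transforms solve this problem in nearly linear time \cite{HIKP}. Without a gap between the frequencies, even exponentially small noise prevents accurate recovery of each one \cite{Moitra}. Chen, Kane, Price, and Song \cite{CKPS} showed that the signal as a whole can still be learned in polynomial time. Later work \cite{CP,SSWZ} reached $\tilde O(k^4)$ samples and frequency error $\tilde O(k^3)$.\footnote{$\tilde O$ hides factors polynomial in $\log\frac{kF}{\epsilon\beta}$, where $\epsilon$ is the accuracy and $\beta$ is the failure probability.}

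Recently, Cai, Chen, Shao, and Wang \cite{CCSW} obtained $\tilde O(k)$ samples, $\tilde O(k)$ time, and frequency error $O(k)$, all nearly optimal. To our knowledge theirs is the only proof. Its reconstruction combines a Haar transform of the Fourier series, a count of monotone runs, resolvent estimates, and importance sampling. Its frequency recovery uses Zhang's extrapolation theorem \cite{Zhang}, multiscale band-limited filters, an orthogonality bound for pairs of clusters, a merging procedure, and a multiband approximation.

\begin{question}
Is there a short and elementary proof that Fourier-sparse signals, and most of their frequencies, can be learned in time $\tilde O(k)$?
\end{question}

\subsection{Main Results}
We give such a proof of the main theorem of \cite{CCSW} (Theorem~1.3 there, made formal by Theorems~5.1 and~8.1). It needs none of the tools just listed.

\begin{theorem}[Informal version of Theorem~\ref{thm:recon} and Theorem~\ref{thm:cover}]\label{thm:main}
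For every small constant $\epsilon$, there is an algorithm that uses $\tilde O(k)$ samples of $y=x+\eta$ and $\tilde O(k)$ time, and with high probability outputs
\begin{enumerate}
\item a list $L$ of $\tilde O(k)$ frequencies that covers most frequencies of $x$ within error $k/2$: there is a set $S$ of indices such that every $f_j$ with $j\notin S$ is within $k/2$ of $L$, and
\[
\Big\|\sum_{j\in S}\alpha_je^{2\pi\bi f_jt}\Big\|_{[-1,1]}^2=O\big(\epsilon\|x\|_{[-1,1]}^2+\|\eta\|_{[-1,1]}^2\big);
\]
\item a reconstruction $\tilde x$ with $\|\tilde x-x\|_{[-1,1]}^2=O\big(\epsilon\|x\|_{[-1,1]}^2+\|\eta\|_{[-1,1]}^2\big)$.
\end{enumerate}
\end{theorem}

We make two remarks. First, as in \cite{CCSW}, the list $L$ comes from a union $I'$ of bands, and $S$ consists of the clusters of frequencies that $I'$ fails to contain. Table~\ref{tab} compares the bounds. Our bound on $|I'|$ is also no larger in its logarithmic factors when $F\ge k/\epsilon$, and for smaller $F$ one may take $I'=[-F,F]$.

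Second, two auxiliary objects differ from those in \cite{CCSW}. Our $\tilde x$ is sparse in a different fixed orthonormal system, and our clusters are defined by a level set instead of a merging procedure. Neither object appears in Theorem~\ref{thm:main}, and neither algorithm computes the clusters. Remark~\ref{rem:other} relates the two partitions.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & samples and time & sparsity of $\tilde x$ & number of bands & total length $|I'|$\\ \hline
\cite{CCSW} & $\tilde O(k/\epsilon^2)$ & $\tilde O(k/\epsilon)$ & $\tilde O(k/\epsilon)$ & $\tilde O(k^2/\epsilon^2)$\\ \hline
this paper & $\tilde O(k/\epsilon)$ & $\tilde O(k/\epsilon)$ & $\tilde O(k/\epsilon)$ & $\tilde O(k^2/\epsilon^{3/2})$\\ \hline
\end{tabular}
\caption{Computing $\tilde x$ and $I'$. Writing out $L$ takes a further $O(|I'|/k)$ steps.}\label{tab}
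\end{table}

\paragraph{Techniques and tools.}
We keep the outline of \cite{CCSW}: prove an $\ell_1$ bound in a fixed basis, call a sparse FFT, and output the region where the recovered energy is dense. The main new step is Lemma~\ref{lem:clusters}, which bounds the energy of any union of clusters by the Fourier energy of $x$ near it. Its filters are a continuous-time version of a construction of Hal\'asz. Our $\ell_1$ bound rests on a known dimension count \cite{BE,HJNO}. Appendix~\ref{sec:related} gives detailed credits.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:notch} constructs the filters. Sections~\ref{sec:recon} and~\ref{sec:freq} prove the reconstruction and frequency parts of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $F\ge1$, $0<\epsilon\le1/16$, $0<\beta<1/2$, and $\eta\in L_2[-1,1]$ is arbitrary. Samples and arithmetic operations have unit cost. The symbol $\lesssim$ hides absolute constants, and $\log$ has base $2$. We write $\|z\|_I$ for the $L_2$ norm on a set $I$, and abbreviate $\|z\|:=\|z\|_{[-1,1]}$ and $\|z\|_2:=\|z\|_\R$. For an interval $I$, let $3I$ be the closed interval with the same center and three times the length. For $S\subseteq\{1,\ldots,k\}$, let $x_S(t):=\sum_{j\in S}\alpha_je^{2\pi\bi f_jt}$.

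\paragraph{Fourier transforms.}
We always transform the restriction to the window:
\[
\wh z(\xi):=\int_{-1}^1z(t)e^{-2\pi\bi\xi t}\dd t,\qquad\text{so that}\qquad\|\wh z\|_2=\|z\|.
\]
All our convolution kernels are supported in $[-1,1]$, so for them this is the usual transform. If $p$ is a finite measure on $[0,1]$, then the values of $p*z$ on $[0,1]$ depend only on the values of $z$ in the window. Plancherel's identity therefore gives
\begin{equation}\label{eq:half}
\|p*z\|_{[0,1]}\le\|\wh p\cdot\wh z\|_2 .
\end{equation}
The \emph{reflection} $\overline{x(-t)}$ has the same frequencies as $x$, and its transform has the same modulus as $\wh x$. We use it to carry estimates from $[0,1]$ to $[-1,0]$.

\paragraph{Sparse FFT.}
This is the one algorithmic result that we cite.

\begin{theorem}[{\cite[Section~4]{HIKP}}]\label{thm:sfft}
Let $M$ be a power of $2$, $s\ge1$, and $0<\delta<1$. Given access to the entries of $v\in\C^M$, whose unitary DFT is $\mathsf Fv$, there is an algorithm running in time $s\log^{O(1)}(M/\delta)$ that lists the nonzero entries of a vector $o$ such that, with probability at least $2/3$,
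\[
\|o-\mathsf Fv\|_2\le2\min_{s\text{-sparse }c}\|c-\mathsf Fv\|_2+\delta\|v\|_2 .
\]
\end{theorem}

\section{Overview}\label{sec:overview}
\paragraph{Reconstruction.}
The Fourier series of $x$ on the whole window can have about $k^2$ significant terms, because $x$ can concentrate near an endpoint. On an interval $J$ with $3J\subseteq[-1,1]$ this problem disappears. The translates of $x$ span at most $k$ dimensions, which gives a short kernel $g$ with $x=g*x$ and $\|g\|_2^2\le k/|J|$. Cauchy--Schwarz then bounds the $\ell_1$ norm of the Fourier coefficients on $J$ by $\tilde O(\sqrt k)\|x\|$. Up to negligible ends, $O(\log\frac k\epsilon)$ such intervals tile the window, and we run a sparse FFT on each.

\paragraph{Frequency recovery.}
We build a filter of duration $1/k$ and gain at most $1$ that removes $f_j$ and changes any other frequency $\xi$ by at most $k/|\xi-f_j|$. The product of any of these filters has duration at most $1$, so \eqref{eq:half} applies to it. The product is close to the identity outside the set $E$ where $\sum_jk/|\xi-f_j|$ is large, and $E$ has length $\tilde O(k^2)$. The components of $E$ are our clusters.

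Applying the filters to a union of clusters and to its complement shows that clusters can carry energy only if $\wh x$ has energy on their components. The algorithm outputs every interval on which the recovered spectrum has density above $1/\tilde O(k^2)$. A component that is not fully covered has low density, and the total length of $E$ bounds the loss.

\section{Notch Filters for Fourier-sparse Signals}\label{sec:notch}
For $S\subseteq\{1,\ldots,k\}$, let
\[
U_S(\xi):=\sum_{j\in S}\frac{k}{|\xi-f_j|},\qquad U:=U_{\{1,\ldots,k\}} .
\]
Let $\delta_0$ be the unit point mass at $0$.

\begin{lemma}\label{lem:notch}
For every $S$ there are finite measures $a_S$ and $b_S$ on $[0,|S|/k]$ with $a_S+b_S=\delta_0$ such that $\wh a_S(f_j)=0$ for $j\in S$, and for all real $\xi$,
\[
|\wh a_S(\xi)|\le1,\qquad|\wh b_S(\xi)|\le\sum_{j\in S}\min\Big\{1,\frac k{|\xi-f_j|}\Big\}.
\]
In particular, $a_S*x_S=0$, $\;b_S*x_S=x_S$, and $|\wh b_S|\le\min\{2,U_S\}$.
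\end{lemma}

\begin{proof}
Let $\rho(u):=3k(1-ku)^2$ on $[0,1/k]$. This is a probability density, so $\wh\rho(0)=1$ and $|\wh\rho|\le1$. Integration by parts gives $|\wh\rho(\xi)|\le\frac{6k}{2\pi|\xi|}\le\frac k{|\xi|}$.

We claim that $|1-\wh\rho|\le1$. Put $\theta=-2\pi\xi/k$, so that $\wh\rho(\xi)=3\int_0^1(1-v)^2e^{\bi\theta v}\dd v$. By Taylor's formula with integral remainder,
\[
h(\theta):=e^{\bi\theta}-\sum_{n=0}^3\frac{(\bi\theta)^n}{n!}=\frac{(\bi\theta)^3}{6}\big(\wh\rho(\xi)-1\big).
\]
Since $h'=\bi h+\theta^3/6$, for $\theta\ge0$ we have
\[
(|h|^2)'=\frac{\theta^3}3\operatorname{Re}h=\frac{\theta^3}3\Big(\cos\theta-1+\frac{\theta^2}2\Big)\le\frac{\theta^5}6 .
\]
Integrating from $0$ gives $|h|^2\le\theta^6/36$. As $|h|$ is even, the claim follows.

Let $a_S$ be the convolution of the measures $\delta_0-\rho(u)e^{2\pi\bi f_ju}\dd u$ over $j\in S$, and let $b_S:=\delta_0-a_S$. Then
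\[
\wh a_S(\xi)=\prod_{j\in S}\big(1-\wh\rho(\xi-f_j)\big).
\]
The $j$th factor vanishes at $f_j$, and every factor has modulus at most $1$. Telescoping the product gives $|1-\wh a_S(\xi)|\le\sum_{j\in S}|\wh\rho(\xi-f_j)|$.
\end{proof}

The filters also give the two crude bounds that we need for truncation.

\begin{corollary}\label{cor:crude}
$\max_{[-1,1]}|x|\le2k^{3/2}\|x\|$ and $\|x'\|\lesssim(F+k^2)\|x\|$.
\end{corollary}

\begin{proof}
Let $b:=b_{\{1,\ldots,k\}}$. Since $x=b*x$, on $[0,1]$ the signal $x$ agrees with the inverse Fourier transform of $\wh b\cdot\wh x$. Hence
\[
\max_{[0,1]}|x|\le\|\wh b\|_2\|x\|\qquad\text{and}\qquad\|x'\|_{[0,1]}\le2\pi\sup_\xi|\xi\,\wh b(\xi)|\cdot\|x\| .
\]
Lemma~\ref{lem:notch} bounds $|\wh b|$ by a sum of $k$ functions of $L_2$ norm $2\sqrt k$. It also gives $|\xi\,\wh b(\xi)|\le4F$ for $|\xi|\le2F$, and $|\xi\,\wh b(\xi)|\le|\xi|U(\xi)\le2k^2$ otherwise. Reflection handles $[-1,0]$.
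\end{proof}

\section{Reconstruction in Time $\tilde O(k)$}\label{sec:recon}
Let $M$ be the least power of $2$ that is at least $(F+k^2)^2/\epsilon$, and let
\[
m:=\lceil\log(k^3/\epsilon)\rceil,\qquad s:=\lceil km\log^2M/\epsilon\rceil .
\]

\begin{definition}[Local Fourier basis]
Let $\cJ$ consist of the intervals $[1-2^{-i},1-2^{-i-1}]$ for $0\le i<m$ and their mirror images. These $2m$ intervals tile $[-1+2^{-m},1-2^{-m}]$, and each satisfies $3J\subseteq[-1,1]$. For $J\in\cJ$ and $n\in\Z$, let
\[
\phi_{J,n}(t):=|J|^{-1/2}e^{2\pi\bi nt/|J|}\,\mathbf 1_J(t),
\]
and call $n/|J|$ its \emph{frequency}. Let $\cB_J:=\{\phi_{J,n}:-M/2\le n<M/2\}$ and $\cB:=\bigcup_J\cB_J$.
\end{definition}

The system $\cB$ is orthonormal and depends only on $k,F,\epsilon$. Direct integration shows
\begin{equation}\label{eq:sinc}
|\wh\phi_{J,n}(\xi)|\le\sqrt{|J|}\cdot\min\Big\{1,\frac1{\big||J|\xi-n\big|}\Big\}.
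\end{equation}

\begin{theorem}\label{thm:recon}
In $\tilde O(k/\epsilon)$ samples and time, Algorithm~\ref{alg:recon} outputs a combination $\tilde x$ of $\tilde O(k/\epsilon)$ elements of $\cB$ such that, with probability at least $1-\beta$,
\[
\|\tilde x-x\|^2\lesssim\epsilon\|x\|^2+\|\eta\|^2 .
\]
\end{theorem}

\begin{algorithm}[h]
\caption{Reconstruction}\label{alg:recon}
\begin{algorithmic}[1]
\State For each $J\in\cJ$, compute $p_J$ from $y$ by Lemma~\ref{lem:local}, with failure probability $\beta/(2m)$.
\State \Return $\tilde x:=\sum_{J\in\cJ}p_J$.
\end{algorithmic}
\end{algorithm}

The theorem follows from two lemmas, which we prove in Section~\ref{sec:recon-proofs}.

\begin{lemma}\label{lem:sparse}
Let $z_J$ be the sum of the $s$ largest terms $\langle x,\phi\rangle\phi$ with $\phi\in\cB_J$, and let $z:=\sum_Jz_J$. Then $\|x-z\|^2\lesssim\epsilon\|x\|^2$.
\end{lemma}

\begin{lemma}\label{lem:local}
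In $\tilde O(s)$ samples and time, one can compute a combination $p_J$ of $\tilde O(s)$ elements of $\cB_J$ with the following guarantee. For any fixed combination $z_J$ of at most $s$ elements of $\cB_J$, with probability at least $1-\beta$,
\[
\|p_J-z_J\|_J\lesssim\|y-z_J\|_J+\sqrt\epsilon\,\|z_J\|_J .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Take $z$ from Lemma~\ref{lem:sparse}; by Bessel's inequality, $\|z\|\le\|x\|$. With probability at least $1-\beta$, all $2m$ calls to Lemma~\ref{lem:local} succeed. Squaring and summing over $J$ then gives
\[
\|\tilde x-z\|^2\lesssim\|y-z\|^2+\epsilon\|z\|^2\lesssim\|\eta\|^2+\|x-z\|^2+\epsilon\|x\|^2 .
\]
Lemma~\ref{lem:sparse} and the triangle inequality finish the error bound. The cost is $\tilde O(ms)=\tilde O(k/\epsilon)$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:sparse} and Lemma~\ref{lem:local}}\label{sec:recon-proofs}

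\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Fix $J\in\cJ$. The space $V:=\operatorname{span}\{e^{2\pi\bi f_jt}\}$ is translation invariant and has dimension at most $k$. Choose a basis $(\psi_i)$ of $V$ that is orthonormal in $L_2(J)$. Since $\int_J\sum_i|\psi_i|^2\le k$, some $t_0\in J$ has $\sum_i|\psi_i(t_0)|^2\le k/|J|$. The function $K(u):=\sum_i\psi_i(t_0)\overline{\psi_i(u)}$ satisfies $\|K\|_J^2\le k/|J|$ and $v(t_0)=\int_JK(u)v(u)\dd u$ for all $v\in V$. Taking $v(u)=x(u+t-t_0)$ shows that
\[
x=g*x,\qquad\text{where }g(u):=(\mathbf 1_JK)(t_0-u).
\]
The kernel $g$ is supported in $[-|J|,|J|]$, and $3J$ lies in the window. So $x=g*(\mathbf 1_{[-1,1]}x)$ on $J$. By Plancherel, Cauchy--Schwarz, and \eqref{eq:sinc},
\begin{equation}\label{eq:l1}
\sum_{\phi\in\cB_J}|\langle x,\phi\rangle|
\le\int|\wh g\,\wh x|\sum_{\phi\in\cB_J}|\wh\phi|
\lesssim\|g\|_2\|x\|\cdot\sqrt{|J|}\log M
\le\sqrt k\,\log M\cdot\|x\| .
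\end{equation}

Now $(\phi_{J,n})_{n\in\Z}$ is an orthonormal basis of $L_2(J)$, so $\|x-z\|^2$ is the sum of three contributions.
\begin{enumerate}
\item \emph{Small coefficients.} Deleting the $s$ largest entries of a vector $c$ leaves squared norm at most $\|c\|_1^2/s$. By \eqref{eq:l1}, each of the $2m$ intervals contributes $O(\epsilon/m)\|x\|^2$.
\item \emph{High frequencies.} Integration by parts and Corollary~\ref{cor:crude} give $|\langle x,\phi_{J,n}\rangle|\lesssim\sqrt{|J|}\,(F+k^2)\|x\|/|n|$. So the terms outside $\cB$ contribute $O((F+k^2)^2/M)\|x\|^2=O(\epsilon)\|x\|^2$.
\item \emph{The two ends of the window.} By Corollary~\ref{cor:crude}, they contribute $O(2^{-m}k^3)\|x\|^2=O(\epsilon)\|x\|^2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Split $J$ into $M$ equal cells and take one point in each, at a common uniformly random offset. Let $v$ and $u$ be the vectors of values of $y$ and $z_J$ at these points, multiplied by $\sqrt{|J|/M}$. Then $\mathbb E\|v-u\|_2^2=\|y-z_J\|_J^2$, so $\|v-u\|_2\le4\|y-z_J\|_J$ with probability at least $15/16$. Up to known phases and indexing modulo $M$, the vector $\mathsf Fu$ is the coefficient vector of $z_J$. In particular it is $s$-sparse.

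Run Theorem~\ref{thm:sfft} on $v$ with $\delta=\sqrt\epsilon$, sampling $y$ only where needed. On success,
\[
\|o-\mathsf Fu\|_2\le3\|v-u\|_2+\delta\|v\|_2\le4\|v-u\|_2+\delta\|u\|_2 .
\]
Undoing the phases gives a candidate that, with probability at least $2/3-1/16>0.6$, is within distance $D:=16\|y-z_J\|_J+\sqrt\epsilon\|z_J\|_J$ of $z_J$.

Compute $O(\log\frac1\beta)$ independent candidates. With probability at least $1-\beta$, more than half are within $D$ of $z_J$. Output the candidate that is the center of the smallest ball containing more than half of the candidates; distances are read off from the coefficients. This ball has radius at most $2D$ and contains a good candidate, so the output is within $3D$ of $z_J$.
\end{proof}

\section{Frequency Recovery}\label{sec:freq}
Let $\gamma:=\sqrt\epsilon\le1/4$ and $E:=\{\xi:U(\xi)>\gamma\}$. This set is open and bounded, and it contains $[f_j-k,f_j+k]$ for every $j$.

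\begin{definition}[Clusters]\label{def:clusters}
A \emph{cluster} is the set of indices $j$ whose frequencies lie in one component of $E$. Its \emph{range} is the smallest interval containing these frequencies.
\end{definition}

\begin{theorem}\label{thm:cover}
In $\tilde O(k/\epsilon)$ samples and time, Algorithm~\ref{alg:cover} outputs a union $I'$ of $\tilde O(k/\epsilon)$ intervals with
\[
|I'|\lesssim\frac{k^2\log^2(k/\epsilon)\log^2(kF/\epsilon)}{\epsilon^{3/2}} .
\]
With probability at least $1-\beta$, every union $S$ of clusters whose ranges are not contained in $I'$ satisfies
\begin{equation}\label{eq:cover}
\|x_S\|^2\lesssim\epsilon\|x\|^2+\|\eta\|^2 .
\end{equation}
Moreover, $I'$ is a union of intervals $[qk,(q+1)k]$ with $q\in\Z$. Their midpoints form a list $L$ of size $\tilde O(k/\epsilon^{3/2})$, and every point of $I'$ is within $k/2$ of $L$.
\end{theorem}

Taking $S$ to be the union of all such clusters gives the first part of Theorem~\ref{thm:main}. In the algorithm, a \emph{dyadic interval} is an interval $[qw,(q+1)w)$ with $q\in\Z$ and $w\in\{k,2k,4k,\ldots\}$.

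\begin{algorithm}[h]
\caption{Frequency recovery}\label{alg:cover}
\begin{algorithmic}[1]
\State Compute $\tilde x=\sum_\phi c_\phi\phi$ by Algorithm~\ref{alg:recon}.
\State Let $\mu$ be the measure that puts mass $|c_\phi|^2$ at the frequency of $\phi$, for each $\phi$.
\State $\Lambda\gets k^2m^2\log^2M/\epsilon^{3/2}$ and $\tau\gets\|\tilde x\|^2/\Lambda$.
\State Call a dyadic interval $G$ \emph{heavy} if $\mu(G)>\tau|G|$.
\State \Return $I':=\bigcup_{G\text{ heavy}}3G$.
\end{algorithmic}
\end{algorithm}

We again use two lemmas, proved in Sections~\ref{sec:clusters} and~\ref{sec:density}. The first concerns only $x$, and the second only $\tilde x$.

\begin{lemma}\label{lem:clusters}
We have $|E|\lesssim k^2m/\gamma$. If $\Omega$ is a union of components of $E$ and $S:=\{j:f_j\in\Omega\}$, then
\[
\|x_S\|\le10\,\|\wh x\|_\Omega+5\gamma\|x\| .
\]
\end{lemma}

\begin{lemma}\label{lem:density}
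If an interval $Q$ has length at least $k$ and contains a point of $[-F,F]\setminus I'$, then
\[
\|\wh{\tilde x}\|_Q^2\lesssim\tau|Q|\cdot m\log^2M .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Since $\mu(\R)=\|\tilde x\|^2$, heavy intervals are shorter than $\Lambda$. We find them by grouping the $\tilde O(k/\epsilon)$ atoms of $\mu$ at each of $O(\log\Lambda)$ scales. The maximal heavy intervals are disjoint, and their triples cover $I'$. Each contains an atom, so there are $\tilde O(k/\epsilon)$ of them. Their total length is at most $\Lambda$, so $|I'|\le3\Lambda$. All their endpoints are multiples of $k$, which gives the claim about $L$.

Let $S$ be as in the theorem, and let $\Omega$ be the union of the corresponding components of $E$. Lemma~\ref{lem:density} applies to each of these components, so
\[
\|\wh{\tilde x}\|_\Omega^2\lesssim\tau|E|\cdot m\log^2M\lesssim\epsilon\|\tilde x\|^2 .
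\]
By Plancherel, $\|\wh x\|_\Omega\le\|\wh{\tilde x}\|_\Omega+\|x-\tilde x\|$. Lemma~\ref{lem:clusters} now gives $\|x_S\|^2\lesssim\epsilon\|x\|^2+\|x-\tilde x\|^2$, and Theorem~\ref{thm:recon} yields \eqref{eq:cover}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clusters}}\label{sec:clusters}
The points within $k$ of a frequency have measure at most $2k^2$. At any other $\xi\in E$, the terms of $U(\xi)$ with $|\xi-f_j|>2k^2/\gamma$ sum to at most $\gamma/2$. So the terms with $k\le|\xi-f_j|\le2k^2/\gamma$ sum to more than $\gamma/2$. This truncated sum has integral $2k^2\ln(2k/\gamma)$ over $\R$, and Markov's inequality gives $|E|\lesssim k^2m/\gamma$.

Let $T$ be the complement of $S$. We claim that
\begin{equation}\label{eq:convex}
U_S\le\gamma\ \text{ outside }\Omega\qquad\text{and}\qquad U_T\le\gamma\ \text{ on }\Omega .
\end{equation}
Outside $E$, both functions are at most $U\le\gamma$. A component of $E$ that is not in $\Omega$ contains no pole of $U_S$. So $U_S$ is convex on it and at most $\gamma$ at its endpoints, hence at most $\gamma$ throughout. The same argument applies to $U_T$ on the components in $\Omega$.

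By Lemma~\ref{lem:notch}, $x_S=b_S*x_S$ and $a_T*x_S=a_T*x$. Since $a_T+b_T=\delta_0$, we obtain the key identity
\[
x_S=(a_T*b_S)*x+(b_T*b_S)*x_S .
\]
Both kernels are supported in $[0,1]$, because $|S|+|T|=k$. Lemma~\ref{lem:notch} and \eqref{eq:convex} bound their transforms:
\[
|\wh a_T\,\wh b_S|\le2\cdot\mathbf 1_\Omega+\gamma\qquad\text{and}\qquad|\wh b_T\,\wh b_S|\le2\gamma .
\]
So \eqref{eq:half} gives
\[
\|x_S\|_{[0,1]}\le2\|\wh x\|_\Omega+\gamma\|x\|+2\gamma\|x_S\| .
\]
By reflection, $\|x_S\|_{[-1,0]}$ obeys the same bound, and hence $\|x_S\|$ is at most $\sqrt2$ times the right side. As $2\sqrt2\gamma\le1/\sqrt2$, the last term can be absorbed on the left. The lemma follows because $\sqrt2/(1-1/\sqrt2)<5$.\qed

\subsection{Proof of Lemma~\ref{lem:density}}\label{sec:density}
Let $\xi_0\in Q$ be a point of $[-F,F]\setminus I'$. Given $R\ge k$, choose a dyadic length $w\in[R,2R)$. The dyadic interval of length $w$ containing $\xi_0$ and its two neighbors cover $[\xi_0-R,\xi_0+R]$. None of the three is heavy, since each of their triples contains $\xi_0$. Thus
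\begin{equation}\label{eq:light}
\mu([\xi_0-R,\xi_0+R])\le6\tau R .
\end{equation}

Put $r:=|Q|$. Write $\tilde x=\sum_{i\ge0}z_i$, where $z_0$ collects the terms whose frequency is within $2r$ of $\xi_0$, and $z_i$ for $i\ge1$ collects those at distance in $(2^ir,2^{i+1}r]$. All these distances are $O(M^2)$, so there are $O(\log M)$ groups. Orthonormality and \eqref{eq:light} give $\|z_i\|^2\lesssim\tau2^ir$. In particular, $\|\wh z_0\|_Q^2\lesssim\tau r$.

Let $i\ge1$ and $\xi\in Q$. Every frequency in $z_i$ is at distance at least $R:=2^{i-1}r$ from $\xi$. By \eqref{eq:sinc}, each $J\in\cJ$ satisfies
\[
\sum_{n:\,|\xi-n/|J||\ge R}|\wh\phi_{J,n}(\xi)|^2\lesssim|J|\cdot\min\Big\{1,\frac1{|J|R}\Big\}\le\frac1R .
\]
Cauchy--Schwarz therefore gives $|\wh z_i(\xi)|^2\lesssim\|z_i\|^2\cdot m/R\lesssim\tau m$. Hence $\|\wh z_i\|_Q^2\lesssim\tau mr$ for every $i$, and the triangle inequality over the $O(\log M)$ groups proves the lemma.\qed

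\medskip
This completes the proof of Theorem~\ref{thm:main}. The following remark is not used in it.

\begin{remark}[Other partitions]\label{rem:other}\normalfont
Consider another partition of the frequencies, whose ranges have total length $\ell$. Suppose that $\|z_S\|_{[0,1]}\lesssim\|z\|_{[0,1]}$ for every union $S$ of its parts and every signal $z$ with frequencies $f_1,\ldots,f_k$. Let $S$ be the union of the parts whose ranges are not contained in $I'$, and let $\Omega$ be the union of these ranges with $\{U_S>\gamma\}$. Since $(b_S*x)_S=x_S$, the hypothesis, \eqref{eq:half}, and reflection give
\[
\|x_S\|\lesssim\|\wh b_S\,\wh x\|_2\le2\|\wh x\|_\Omega+\gamma\|x\| .
\]
By convexity, each component of $\Omega$ contains some $f_j$ with $j\in S$, so Lemma~\ref{lem:density} applies to it. As $|\Omega|\le|E|+\ell$, we obtain \eqref{eq:cover} for this partition after increasing $\Lambda$ by $\ell m\log^2M/\epsilon$.

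The clusters of \cite{CCSW} satisfy the hypothesis with $\ell=\tilde O(k^2/\epsilon)$, by their Lemma~7.2 (rescaled to a half window) and Claim~7.3. So Algorithm~\ref{alg:cover} with $\Lambda=\tilde O(k^2/\epsilon^2)$ achieves \eqref{eq:cover} for their clusters as well.
\end{remark}

\appendix
\section{Related Work}\label{sec:related}
\paragraph{Learning without a frequency gap.}
Theorem~\ref{thm:main} is due to Cai, Chen, Shao, and Wang \cite{CCSW}, following \cite{CKPS,CP,SSWZ} and their own earlier paper \cite{CCSW0}. Besides the overall plan, we take several steps from them:
\begin{itemize}
\item the use of a reproducing kernel and Cauchy--Schwarz to bound an $\ell_1$ norm, and the treatment of the two half windows by one-sided kernels (their Lemma~4.5);
\item the random sampling offset in Lemma~\ref{lem:local};
\item the density threshold in Algorithm~\ref{alg:cover} and the grouping by distance in Lemma~\ref{lem:density}.
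\end{itemize}
We do not reprove their separate results on proper learning and multiband signals.

\paragraph{Shift-invariant subspaces.}
The dimension count in Lemma~\ref{lem:sparse} is the argument behind the pointwise Nikolskii inequality of Borwein and Erd\'elyi \cite{BE}. Harchaoui, Juditsky, Nemirovski, and Ostrovskii \cite{HJNO} use it to construct reproducing filters for denoising discrete signals under Gaussian noise. Ostrovskii \cite{Ost} sharpens these filters and extends the estimator to the whole domain through geometrically shrinking intervals, as we do with $\cJ$. Their estimators solve convex programs over the full vector of samples.

\paragraph{Exponential sums.}
Multiplying nearly contractive factors, each of which removes one frequency, is an idea of Hal\'asz in the theory of power sums \cite{Turan}. K\'os and Denisov used it to prove the first bound of Corollary~\ref{cor:crude} with the optimal factor $O(k)$; see the account of Erd\'elyi \cite{Erd}, which also contains Markov-type inequalities. Lemma~\ref{lem:notch} is a continuous-time variant, which we use to separate clusters. The set $E$ is in the spirit of Cartan's lemma, and the bound on $|I'|$ is the usual weak-type estimate for the dyadic maximal function.

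\end{document}
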